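\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\wt}{wt}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rt}{\widetilde{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Non-Koszul Quadratic Gorenstein Rings]{An Elementary Construction of Non-Koszul Quadratic Gorenstein Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 13H10, 16S37}
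\keywords{Koszul algebra, Gorenstein algebra, idealization, Hilbert series.}

\begin{abstract}
Mastroeni--Schenck--Stillman proved that idealization turns a non-Koszul quadratic superlevel algebra into a non-Koszul quadratic Gorenstein ring. With the help of theorems on generic forms and computer calculations, they deduced that such rings exist with $h$-vector $(1,c,c,1)$ for all $c \geq 9$ in characteristic zero. We give short proofs of both statements. For the second, a single explicit family of rings, checked by hand, covers every $c \geq 8$ and every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $R = S/I$ be a graded quotient of a standard graded polynomial ring $S$ over a field $k$. One calls $R$ \emph{quadratic} when $I$ is generated by quadrics, and \emph{Koszul} when the minimal free resolution of $k$ over $R$ is linear. The second condition implies the first. For Gorenstein rings, the converse holds in several cases:
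\begin{itemize}
\item for complete intersections \cite{Tate};
\item in regularity two \cite{CRV};
\item in regularity three and codimension at most five \cite{CRV, Cav}.
\end{itemize}
Conca, Rossi, and Valla asked whether any bound on the codimension is needed in regularity three.

\begin{question}[{\cite[6.10]{CRV}}] \label{CRV:question}
Must a quadratic Gorenstein ring of regularity three be Koszul?
\end{question}

Mastroeni, Schenck, and Stillman showed that the answer is no. Their result has two parts. The \emph{idealization theorem} \cite[3.5]{MSS1} produces a non-Koszul quadratic Gorenstein ring from any non-Koszul quadratic superlevel algebra. The \emph{existence theorem} \cite[4.7]{MSS1} gives counterexamples to Question \ref{CRV:question} in each codimension $c \geq 9$ in characteristic zero.

Most of the work lies in the second part. Its proof uses the theorems of Fr\"oberg--L\"ofwall \cite{FL} and Hochster--Laksov \cite{HL} on generic forms, together with linkage and initial ideals. Two of the generic cases require Macaulay2, as do seven codimensions that generic forms miss. McCullough and Seceleanu \cite[\S 3]{MS} later added $c = 8$, again in characteristic zero and by computer.

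We prove the existence theorem directly, for all $c \geq 8$ and all fields (Theorem \ref{existence}). The rings are those with Macaulay dual generator
\[
xyw + xup + xvq + yuq + yvr + x(z_1^2 + \cdots + z_{c-8}^2).
\]
The Gorenstein property is read off from a table of products. The Koszul property fails because one coefficient of a power series equals $-12$. Apart from the existence of minimal free resolutions, the argument needs only linear algebra, and it does not use the idealization theorem.

We also prove the idealization theorem in its original generality (Theorem \ref{idealization}). Here the gain is modest and the ingredients are known: Gulliksen's formula for the Poincar\'e series \cite{Gul} is replaced by passing to one strand of a resolution. This is a special case of the descent of the Koszul property to algebra retracts \cite{OHH}; see also \cite[3.6]{MSS1}.

Our examples draw on several earlier ideas. They are built on a quotient of the four-variable ring of \cite[4.2]{MSS1}. Destroying the Koszul property by means of a module with a nonlinear resolution over a Koszul subring is the method of Roos \cite{Roos}, also used in \cite{MS, DV}. Sparse dual generators are analyzed by listing monomial and binomial quadrics in \cite[\S 4]{MSS2}, where they give non-Koszul rings of regularity four. Finally, our test for the Koszul property is the bigraded form of the classical Hilbert series test \cite{Fro}. What we add is a family for which all of these checks are short and independent of $c$ and $k$.

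Section \ref{background} contains the one lemma that we need. The idealization theorem is proved in \S \ref{idealizations} and the existence theorem in \S \ref{examples}.

\begin{notation}
The field $k$ is arbitrary. Algebras are commutative and standard graded, and their defining ideals contain no linear forms. Thus $\codim R = \dim_k R_1 - \dim R$. When $R$ is Artinian, its $h$-vector is its Hilbert function and $\reg R$ is its top nonzero degree. In that case, $R$ is Gorenstein exactly when its socle $(0 : R_+)$ is one-dimensional.
\end{notation}

\section{Background on weighted algebras} \label{background}

We say that $A = S/I$ is \emph{weighted} if each variable of $S$ is assigned a non-negative integer weight and $I$ is homogeneous for weight as well as for degree. Let $A_{i,j}$ be the component of degree $i$ and weight $j$, and put
\[
H_A(s,t) = \sum_{i,j} (\dim_k A_{i,j})\, s^jt^i .
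\]
Both parts of the next lemma are standard.

\begin{lemma} \label{weights}
Let $A$ be a weighted Koszul algebra.
\begin{enumerate}
\item[(a)] The subalgebra $B$ of elements of weight zero is Koszul.
\item[(b)] The power series $1/H_A(s,-t)$ has non-negative coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal free resolution $F_\bullet$ of $k$ over $A$ is graded by degree and by weight, and all weights in it are non-negative. By hypothesis, the basis elements of $F_i$ have degree $i$. Let $b_{i,j}$ be the number of them having weight $j$.

The weight zero part of $F_i$ is $B(-i)^{b_{i,0}}$. Hence the weight zero strand of $F_\bullet$ is a linear free resolution of $k$ over $B$, which gives (a). Taking the alternating sum of the Hilbert series of the $F_i$ yields
\[
H_A(s,t) \sum_{i,j} b_{i,j}\, s^j(-t)^i = 1,
\]
and replacing $t$ by $-t$ gives (b).
\end{proof}

\section{Idealizations of superlevel algebras} \label{idealizations}

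Let $R$ be a Cohen-Macaulay algebra with canonical module $\omega_R$ and $a$-invariant $a = a(R)$. We use the following textbook facts; see \cite[\S 3.3, \S 3.6]{BH}.
\begin{itemize}
\item The module $\omega_R$ is maximal Cohen-Macaulay, and the natural map $R \to \Hom_R(\omega_R, \omega_R)$ is bijective.
\item If $R \subseteq A$ is a module-finite graded extension and $A$ is Cohen-Macaulay, then $\omega_A \cong \Hom_R(A, \omega_R)$.
\item The ring $R$ is Gorenstein if and only if $\omega_R \cong R(b)$ for some $b$, and then $b = a$.
\end{itemize}
We also have $\reg R = a + \dim R$, since $R$ has only one nonzero local cohomology module.

Put $\omega = \omega_R(-a-1)$, and let $n = \type R$ be its minimal number of generators. Following \cite{MSS1}, we call $R$ \emph{superlevel} if $\omega$ has a presentation
\begin{equation} \label{presentation}
R(-2)^m \xrightarrow{\;(\ell_{ij})\;} R(-1)^n \longrightarrow \omega \longrightarrow 0 .
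\end{equation}
The \emph{idealization} $\Rt = R \ltimes \omega$ is the $R$-algebra $R \oplus \omega$ in which $\omega$ is an ideal of square zero.

\begin{thm}[{\cite[3.5]{MSS1}}] \label{idealization}
Let $R$ be a quadratic superlevel algebra that is not Koszul. Then $\Rt$ is quadratic and Gorenstein but not Koszul, and
\[
\codim \Rt = \codim R + \type R, \qquad \reg \Rt = \reg R + 1.
\]
\end{thm}

\begin{proof}
By \eqref{presentation}, we have
\[
\Rt \cong R[y_1, \dots, y_n] \Big/ \Big( (y_1, \dots, y_n)^2 + \big( \textstyle\sum_i \ell_{ij}y_i \mid 1 \leq j \leq m \big) \Big),
\]
so $\Rt$ is standard graded and quadratic. Give weight one to the $y_i$ and weight zero to the variables of $R$. The weight zero subalgebra is $R$, so $\Rt$ is not Koszul by Lemma \ref{weights}(a).

The Gorenstein property follows by the classical argument (compare \cite{Rei}). As $R \oplus \omega$ is a maximal Cohen-Macaulay $R$-module, the ring $\Rt$ is Cohen-Macaulay of dimension $\dim R$. Let $\pi \colon \Rt \to \omega$ be the projection. The $\Rt$-linear map
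\[
\Rt \longrightarrow \Hom_R(\Rt, \omega), \qquad f \longmapsto \big(g \mapsto \pi(fg)\big)
\]
is the direct sum of the isomorphisms $R \to \Hom_R(\omega, \omega)$ and $\omega \to \Hom_R(R, \omega)$. Therefore $\omega_{\Rt} \cong \Rt(a+1)$. So $\Rt$ is Gorenstein with $a$-invariant $a+1$, and its regularity is $\reg R + 1$. The codimension is as stated because $\dim_k \Rt_1 = \dim_k R_1 + n$.
\end{proof}

\section{Examples of regularity three} \label{examples}

\subsection{One family for all codimensions}

Fix $c \geq 8$. In the polynomial ring
\[
S = k[x,y,u,v,p,q,r,w,z_1, \dots, z_{c-8}],
\]
consider the set of cubic monomials
\[
\M = \{ xyw,\; xup,\; xvq,\; yuq,\; yvr,\; xz_1^2, \dots, xz_{c-8}^2 \}.
\]
For each variable $\xi$, let $E(\xi)$ be the set of quadratic monomials $\mu$ with $\xi\mu \in \M$. These sets are listed below, along with a weight for each variable. Note that they are nonempty and pairwise disjoint.
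\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l}
\xi & \wt \xi & E(\xi) \\ \hline
x & 0 & yw,\ up,\ vq,\ z_1^2, \dots, z_{c-8}^2 \\
y & 0 & xw,\ uq,\ vr \\
u & 1 & xp,\ yq \\
v & 1 & xq,\ yr \\
z_i & 2 & xz_i \\
p & 3 & xu \\
q & 3 & xv,\ yu \\
r & 3 & yv \\
w & 4 & xy
\end{array}
\]
Let $J$ be the ideal generated by the quadratic monomials missing from the table and by the differences of two monomials in the same set $E(\xi)$. The ring $A = S/J$ is quadratic by definition.

\begin{thm} \label{existence}
For every field $k$ and every $c \geq 8$, the quadratic ring $A$ is Artinian and Gorenstein with $h$-vector $(1,c,c,1)$, and it is not Koszul.
\end{thm}

\begin{proof}
Let $e_\xi \in A_2$ be the common image of the monomials in $E(\xi)$. By construction, the $c$ variables form a basis of $A_1$, and the $c$ elements $e_\xi$ form a basis of $A_2$.

\smallskip
\emph{Step 1: $A_3$ is spanned by $xyw$, and $A_4 = 0$.} The first monomial in each row is divisible by $x$ or $y$, so $A_2 = xA_1 + yA_1$. Since $x^2 = y^2 = 0$ in $A$, we get
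\[
A_3 = xA_2 + yA_2 = xyA_1.
\]
Now $xy$ annihilates every variable except possibly $w$. For $x, y, p, r, z_i$, this holds because $x^2, y^2, yp, xr, yz_i$ are missing from the table. For $u, v, q$, the relations $yu = xv$ and $yq = xp$ give
\[
xyu = x^2v = 0, \qquad xyv = y^2u = 0, \qquad xyq = x^2p = 0 .
\]
Thus $xyw$ spans $A_3$. As $w^2 = 0$ too, every variable annihilates $xyw$, and $A_4 = 0$.

\smallskip
\emph{Step 2: $A$ is Gorenstein.} Let $\lambda \colon S_3 \to k$ be the linear map sending the monomials in $\M$ to $1$ and all other monomials to $0$. For a variable $\xi$ and a quadratic monomial $\mu$, the value $\lambda(\xi\mu)$ is $1$ if $\mu \in E(\xi)$ and $0$ otherwise. Because the sets $E(\xi)$ are disjoint, $\lambda(\xi g) = 0$ for each of the generators $g$ of $J$. So $\lambda$ descends to $A_3$, and for all variables $\xi, \eta$ we have
\[
\lambda(\xi e_\eta) = \begin{cases} 1 & \text{if } \xi = \eta, \\ 0 & \text{otherwise.} \end{cases}
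\]
Hence $A_3$ is one-dimensional and the multiplication $A_1 \times A_2 \to A_3$ is a perfect pairing. It follows that $A$ has $h$-vector $(1,c,c,1)$ and socle $A_3$.

\smallskip
\emph{Step 3: $A$ is not Koszul.} Each monomial in $\M$ has weight $4$, so each monomial in $E(\xi)$ has weight $4 - \wt \xi$. Thus $A$ is weighted. In the basis of $A$ consisting of $1$, the variables, the $e_\xi$, and $xyw$, the elements of weight zero are $1, x, y, e_w$, and those of weight one are $u, v, e_p, e_q, e_r$. Modulo $s^2$, we therefore have
\[
H_A(s,t) \equiv (1+t)^2 + s(2t + 3t^2), \qquad
\frac{1}{H_A(s,-t)} \equiv \frac{1}{(1-t)^2} + s\,\frac{2t - 3t^2}{(1-t)^4}.
\]
The coefficient of $st^8$ in the last series is
\[
2\binom{10}{3} - 3\binom{9}{3} = 240 - 252 = -12,
\]
so $A$ is not Koszul by Lemma \ref{weights}(b).
\end{proof}

\begin{rmk}
The negative coefficient has a simple source. The weight zero part of $A$ is $B = k[x,y]/(x^2,y^2)$, and the weight one part is the $B$-module with generators $u, v$ and the single relation $xv - yu$. The syzygies on that relation are generated by the quadric $xy$. So this module has a nonlinear resolution, and its second syzygy module is a shift of $k$. By \cite[4.6]{AIS}, such negative syzygies of $k$ are exactly the indecomposable non-Koszul $B$-modules. The variables $p,q,r,w$ serve to make the ring Gorenstein, and the $z_i$ raise the codimension without changing anything in weight less than two.
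\end{rmk}

\subsection{A variant consisting of idealizations}

Both theorems are now proved. The examples in \cite{MSS1} have the further feature of being idealizations, and a small change in $\M$ recovers this as well.

\begin{prop}
For every field $k$ and every $c \geq 8$, there is a non-Koszul quadratic superlevel algebra $R$ such that $\Rt$ has $h$-vector $(1,c,c,1)$.
\end{prop}

\begin{proof}
Discard the variables $z_i$ and the monomials $xz_i^2$. In their place, use variables $z_i, z_i'$ and monomials $xz_iz_i'$ for $1 \leq i \leq \lfloor (c-8)/2 \rfloor$. If $c$ is odd, add one more variable $f$ and the monomial $uvf$. Give the new variables weight two. The sets $E(\xi)$ are still disjoint, and we define $J$ and $A$ as before.

The proof of Theorem \ref{existence} applies to this ring, except that Step 1 needs a supplement when $c$ is odd. In that case $A_2 = xA_1 + yA_1 + k\,uv$, so $A_3 = xyA_1 + uvA_1$. As before, $xy$ annihilates all variables but $w$. Likewise $uv$ annihilates all variables but $f$, since $u^2, v^2, vp, ur, uw, uz_i, uz_i'$ lie in $J$ and
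\[
uvx = u^2y = 0, \qquad uvy = v^2x = 0, \qquad uvq = v^2r = 0.
\]
Finally $uvf = uxp = xyw$, so again $xyw$ spans $A_3$ and $A_4 = 0$.

Every monomial in $\M$ now has degree one in the set $Y$ of variables consisting of $p,q,r,w$, the $z_i'$, and $f$ if it is present. So $A$ is graded by $Y$-degree, and our basis shows that $A = R \oplus N$ with $R$ in $Y$-degree zero and $N$ in $Y$-degree one. The generators of $J$ of $Y$-degree zero define $R$, and those of $Y$-degree one present the $R$-module $N$ on the generating set $Y$. Thus $R$ is quadratic and $N$ is linearly presented.

The socle of $A$ lies in $N$, and $N^2 = 0$. Hence $\lambda$, extended by zero in other degrees, pairs $N$ perfectly with $R$, so that $N \cong \Hom_k(R,k)(-3)$. The top degree of $R$ is two, so this says that $N \cong \omega$. Therefore $R$ is superlevel and $A \cong \Rt$. The variables in $Y$ have weight at least two, so $H_R \equiv H_A$ modulo $s^2$, and Step 3 shows that $R$ is not Koszul.
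\end{proof}

For $c = 9$, this gives $R = k[x,y,u,v]/(x^2,y^2,u^2,v^2,xv-yu)$, which is the ring of \cite[4.2]{MSS1} up to a sign and the names of the variables. For $c = 8$, it gives the quotient of that ring by $uv$.

\section{Future Directions}

As far as we know, Question \ref{CRV:question} is still open in codimensions six and seven. McCullough and Seceleanu \cite[\S 3]{MS} show that idealizing a non-Koszul quadratic Artinian level algebra cannot reach these cases. Lemma \ref{weights}(b) applies to any weighted algebra, whether or not it is an idealization, so one may ask whether it detects an example there.

\end{document}
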